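\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RTILE}{\textsc{RTile}\xspace}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Rectangle Tiling Binary Arrays by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the binary rectangle tiling problem, an $n\times n$ array $A$ of zeros and
ones has to be divided into at most $p$ rectangles, and the aim is to keep the
largest number of ones in a rectangle small. Ghosal, Meesum and Paluch gave a
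$(\frac32+\frac{p^2}{w(A)})$-approximation algorithm with running time $O(n^2)$,
where $w(A)$ is the number of ones in $A$. Their analysis classifies the columns
at which the array is cut and solves the dual of a linear program.

We give a short, self-contained proof of this theorem. The algorithm is a greedy
sweep, run once on the columns and once on the rows, and the analysis is a double
count. It yields tiles of weight at most
$\frac32\cdot\frac{w(A)}{p}+\frac p2+1$, which is slightly more than the theorem
asks for.
\end{abstract}

\section{Introduction}

This paper concerns a min-max partitioning problem for an array
$A[1..n,1..n]$ of non-negative numbers. A \emph{tile} is a rectangular subarray
of $A$, and its \emph{weight} is the sum of its entries.

\head{\RTILE:} The input consists of $A$ and a positive integer $p$. A solution
is a partition of $A$ into at most $p$ tiles. Its cost, to be minimized, is the
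weight of its heaviest tile. We study \emph{binary} \RTILE, in which every entry
is $0$ or $1$.

\head{Motivation:} The problem models the division of a two-dimensional workload
among $p$ processors, and the construction of a histogram with $p$ buckets on two
attributes. These and other applications are discussed in \cite{BDMR01,KMP98}.

\head{Related Work:} For arbitrary non-negative entries, Khanna, Muthukrishnan
and Paterson \cite{KMP98} proved NP-hardness and obtained the ratio $\frac52$.
Later algorithms reached $\frac73$ (Sharp \cite{S99}; Lory\'s and Paluch
\cite{LP00}), $\frac{11}{5}$ (Berman et al.\ \cite{BDMR01}) and $\frac{17}{8}$
(Paluch \cite{P04}). G\l uch and Lory\'s \cite{GL17} showed that a ratio below
$\frac43$ is NP-hard to achieve.

\head{Previous Work:} For binary arrays, the ratio $\frac94$ of \cite{KMP98} was
lowered to $2$ in \cite{LP00} and in \cite{BDMR01}. The closest work to ours is
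that of Ghosal, Meesum and Paluch \cite{GMP24}, who obtained the ratio
$\frac32+\frac{p^2}{w(A)}$ in time $O(n^2)$. They select columns and rows called
\emph{boundaries}, give each a \emph{type} and a \emph{shadow}, and derive linear
constraints by cases on the types and shadows of consecutive boundaries. A
feasible solution of the dual program then bounds the number of tiles. We are not
aware of any other proof of their theorem. Their paper also has separate results
on tightness, on minimizing the number of tiles and on higher dimensions, which we
do not revisit.

\head{Our Results:} We prove the approximation theorem of \cite{GMP24}, with the
same running time and for all values of $p$ and $w(A)$ (Theorem~\ref{main}). The
proof relies on no earlier result.

The argument runs as follows. For a target weight $W$, a greedy sweep over the
columns either produces at most $p$ tiles or exhibits $p$ columns that contain at
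least $pW-w(A)$ ones. The same holds for rows. Since $p$ columns and $p$ rows
share only $p^2$ cells, both sweeps can fail only if $2pW\le 3w(A)+p^2$.

Several ingredients are borrowed. Cutting an array greedily into strips and then
cutting the strips crosswise is the standard approach in this area
\cite{BDMR01,KMP98,LP00}. From \cite{GMP24} we take three ideas: to try both
directions, to spread a heavy column over several tiles of a wider strip, and to
pay for the crossings of the selected rows and columns by counting cells. Our
final count plays the role of their dual solution.

The new step concerns columns of weight more than $W$, which are the reason for
the types, the shadows and the case analysis in \cite{GMP24}. We split such
columns into pieces \emph{before} choosing any strip, and the sweep sees only the
largest piece of each column. After that, all columns are handled by one rule, and
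no linear program is needed.

\head{Organization:} Section~\ref{prelim} fixes the notation.
Section~\ref{pieces} describes the sweep and proves two lemmas about it.
Section~\ref{approx} combines the two directions and proves the theorem.

\section{Preliminaries}\label{prelim}

From now on $A$ is binary. A \emph{one} is a cell with entry $1$, so the weight
$w(T)$ of a tile $T$ is the number of ones in it. We write $A[i..j]$ for the tile
formed by columns $i,\dots,j$, and $A^T$ for the transpose of $A$.

If $p=1$ or $w(A)=0$, then taking $A$ as the only tile is optimal. We therefore
assume that $p\ge2$ and $w(A)\ge1$. Every solution has a tile of weight at least
$L=\lceil w(A)/p\rceil$. Hence a partition into at most $p$ tiles, each of weight
at most $\alpha L$, is an $\alpha$-approximate solution.

\section{The Blocks and Their Cores}\label{pieces}

Fix an integer $W\ge1$, the largest weight we allow for a tile. We want to group
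the columns greedily into strips, but a single column may already be too heavy. So
we first detach groups of about $W/2$ ones from each column until the rest fits in
a tile. Each detached group will cost one horizontal cut.

\begin{definition}\label{def}
Let $h=\lceil W/2\rceil$. The partition $\Pi(A)$ is built in three steps.
\begin{enumerate}
\item In each column, while more than $W$ ones remain, set aside the $h$ topmost
remaining ones as a \emph{block}. The ones that are left form the \emph{core} of
the column, which is a possibly empty set of size at most $W$.
\item Going from left to right, group consecutive columns into \emph{strips}. Each
strip takes as many columns as it can while their cores have total size at most
$W$.
\item For each block, cut the strip containing it horizontally, across its whole
width, just below the lowest one of the block.
\end{enumerate}
\end{definition}

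Step~2 is well defined because every core has size at most $W$. The blocks and
cores partition the ones of $A$. If there are $s$ strips and $b$ blocks, then
$\Pi(A)$ has at most $s+b$ tiles, since each cut in Step~3 adds at most one tile.

\begin{example}
Let $W=6$, so $h=3$, and suppose that the columns have weights $1,10,1,4,2$
(followed by zeros). The second column splits into two blocks of size $3$ and a
core of size $4$. The core sizes are $1,4,1,4,2$, so the strips are $A[1..3]$ and
$A[4..n]$. The first strip is cut below the third and the sixth one of the second
column. Wherever the ones of the first and third columns lie, each of the three
resulting tiles has weight at most $1+4+1=6$.
\end{example}

\begin{lemma}\label{light}
Every tile of $\Pi(A)$ has weight at most $W$.
\end{lemma}

\begin{proof}
Suppose that a column has a block. More than $W$ ones remained before its last
block was set aside, so its core has size at least $W+1-h\ge h$. Thus no block is
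larger than the core of its column.

Now consider a tile and a column of its strip. By Step~3, the ones of the tile in
this column lie within a single block or within the core. Their number is
therefore at most the size of the core. Summing over the columns of the strip
gives at most $W$, by Step~2.
\end{proof}

The second lemma says that the sweep uses many tiles only when a few columns
carry much of the weight.

\begin{lemma}\label{count}
If $\Pi(A)$ has more than $p$ tiles, then there is a set $X$ of ones, contained in
at most $p$ columns, with $|X|\ge pW-w(A)$.
\end{lemma}

\begin{proof}
We form pairs $(P,Q)$ of sets of ones as follows.
\begin{itemize}
\item For each block, let both $P$ and $Q$ be that block. Then
$|P|+|Q|=2h\ge W$.
\item For each strip but the last, let $P$ be the union of its cores, and let $Q$
be the core of the first column of the next strip. That column did not fit in
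Step~2, so $|P|+|Q|>W$.
\end{itemize}
The sets $P$ are pairwise disjoint. The sets $Q$ are pairwise disjoint too, and
each of them lies in a single column.

With $s$ strips and $b$ blocks there are $s+b-1\ge p$ pairs. Choose any $p$ of
them, and let $X$ be the union of their sets $Q$. Then $X$ lies in at most $p$
columns, and summing over the chosen pairs gives
\[
pW\;\le\;\sum|P|+\sum|Q|\;\le\;w(A)+|X|.\qedhere
\]
\end{proof}

\section{A $(\frac32+\frac{p^2}{w(A)})$-approximation}\label{approx}

Algorithm~\ref{alg} runs the sweep in both directions, with $W$ just large enough
to ensure that one of the two runs succeeds.

\begin{algorithm}[ht]
\caption{}\label{alg}
\begin{algorithmic}[1]
\State $W\gets\big\lfloor\frac{3w(A)+p^2}{2p}\big\rfloor+1$
\State construct $\Pi(A)$ and $\Pi(A^T)$ for this $W$, as in Definition~\ref{def}
\State \Return whichever of $\Pi(A)$ and the transpose of $\Pi(A^T)$ has fewer
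tiles (either, if tied)
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{main}
Algorithm~\ref{alg} runs in time $O(n^2)$ and partitions $A$ into at most $p$
tiles, each of weight at most
\[
\frac32\cdot\frac{w(A)}{p}+\frac p2+1\;\le\;\Big(\frac32+\frac{p^2}{w(A)}\Big)L .
\]
In particular, binary \RTILE has a linear-time
$(\frac32+\frac{p^2}{w(A)})$-approximation algorithm.
\end{theorem}

\begin{proof}
Suppose that both partitions have more than $p$ tiles. Lemma~\ref{count}, applied
to $A$ and to $A^T$, gives a set $X$ of ones within $p$ columns and a set $Y$ of
ones within $p$ rows, each of size at least $pW-w(A)$. These columns and rows meet
in at most $p^2$ cells, so
\[
w(A)\;\ge\;|X|+|Y|-|X\cap Y|\;\ge\;2\big(pW-w(A)\big)-p^2 .
\]
This says that $2pW\le3w(A)+p^2$, contrary to the choice of $W$. Hence at most $p$
tiles are returned.

By Lemma~\ref{light}, each of them has weight at most $W$. Since $p\ge2$,
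\[
W\;\le\;\frac32\cdot\frac{w(A)}p+\frac p2+1
\;\le\;\frac32\cdot\frac{w(A)}p+p
\;=\;\Big(\frac32+\frac{p^2}{w(A)}\Big)\frac{w(A)}p
\;\le\;\Big(\frac32+\frac{p^2}{w(A)}\Big)L .
\]

Computing $w(A)$ takes time $O(n^2)$. Step~1 of Definition~\ref{def} takes time
$O(n)$ per column, and Step~2 takes time $O(n)$ in total. For Step~3, we record
the cuts of each strip in a table indexed by the rows and read off the tiles from
it. There are at most $n$ strips and at most $n^2$ blocks, so this also takes time
$O(n^2)$.
\end{proof}

\head{Remark:} The cross used in \cite{GMP24} shows that the constant $\frac32$
cannot be lowered in a bound of this form. Let $p=2$ and $n=2m+1$, and let the
ones of $A$ fill the middle row and the middle column. Then $w(A)=4m+1$ and
$L=2m+1$. A partition into two tiles is given by one straight cut, so the tile
containing the center has weight at least $3m+1$. On this input
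Algorithm~\ref{alg} uses $W=3m+2$.

\end{document}
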